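\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SOut}{\mathrm{SOut}}
\newcommand{\ball}{\mathcal{B}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\title{Proper actions of acylindrically hyperbolic groups on products of two hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

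\begin{document}

\maketitle

\begin{abstract}
We use quasimorphisms to show that every countable acylindrically hyperbolic group acts properly on a product of two hyperbolic spaces, with a cobounded focal action on each factor. In particular, $\Out(F_n)$ has property PH, and four questions of Tao and Wan about this property have negative answers.
\end{abstract}

\section{Introduction}

A group is hyperbolic exactly when it acts properly and coboundedly on a hyperbolic space. Many more groups come into view if one allows a finite product of hyperbolic spaces, though some restriction on the action is needed, because every countable group acts properly on a combinatorial horoball \cite{GM08}. One such restriction is property QT of Bestvina, Bromberg and Fujiwara, which asks for an action on a finite product of quasi-trees with quasi-isometrically embedded orbits. It holds for mapping class groups, residually finite hyperbolic groups and most $3$--manifold groups \cite{BBF21, HNY25}.

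This paper concerns a weaker condition introduced by Tao and Wan \cite{TW25}. A group has \emph{property PH} if it acts properly on a finite product of hyperbolic spaces and the stabiliser of each factor acts coboundedly on that factor. Tao and Wan prove PH for solvable Baumslag--Solitar groups and for fundamental groups of compact orientable $3$--manifolds with no Nil summand, and they determine which central extensions preserve it. When the factors are proper spaces, the property has strong consequences. Cui and Wan prove a Tits alternative in that setting, and show that the group is amenable if no factor is of general type \cite{CW26}. The following questions ask how restrictive PH is in general.

\begin{ques}[{\cite[Section~7]{TW25}}]\label{ques:TW}
\leavevmode
\begin{enumerate}[label=(\alph*)]
    \item Must a group with PH be finitely generated?
    \item Must a (finitely generated) group be amenable if it has PH from focal and lineal actions?
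    \item In a finitely generated group with PH, must a distorted element be at least exponentially distorted?
    \item Is PH a quasi-isometry invariant of finitely generated groups?
\end{enumerate}
\end{ques}

Our main result is that PH holds, with two focal factors, throughout the class of countable acylindrically hyperbolic groups.

\begin{thm}\label{thm:main}
Let $G$ be a countable acylindrically hyperbolic group. There are generating sets $Y_+$ and $Y_-$ of $G$ such that each graph $\Cay(G,Y_\pm)$ is hyperbolic, the action of $G$ on each of them is focal, and the diagonal action on $\Cay(G,Y_+)\times\Cay(G,Y_-)$ is proper. In particular, $G$ has property PH.
\end{thm}

The theorem applies to $\Out(F_n)$ and $\Aut(F_n)$ for $n\geq 2$ \cite{Osi16, GH21}, to countable non-elementary relatively hyperbolic groups with arbitrary peripheral subgroups \cite{Osi16}, and to infinitely presented $C'(1/6)$--groups \cite{GS18}. As far as we know, PH was not previously established for $\Out(F_n)$ with $n\geq 3$.

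Theorem~\ref{thm:main} is sharp in several respects. A group that acts properly is countable, and a single factor suffices only for hyperbolic groups. Focal factors cannot be avoided either: for $n\geq 4$, every proper diagonal action of $\Out(F_n)$ with cobounded hyperbolic factors has one (Proposition~\ref{prop:focal-needed}).

The same construction works for a family of groups that are not acylindrically hyperbolic.

\begin{thm}\label{thm:wreath}
For every non-trivial countable group $H$, the conclusion of Theorem~\ref{thm:main} holds for $G=H\wr\Z$.
\end{thm}

Together, the two theorems settle Question~\ref{ques:TW}.

\begin{cor}\label{cor:answers}
All four parts of Question~\ref{ques:TW} have negative answers. More precisely:
\begin{enumerate}[label=(\alph*)]
    \item The free group of countably infinite rank has PH. Moreover, every countable group is a retract of a group with PH.
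    \item The group $F_2$ has PH from two focal actions. So does a finitely generated non-amenable group that contains no copy of $F_2$.
    \item There is a finitely presented group with PH that contains a quadratically distorted element.
    \item There are two quasi-isometric finitely presented groups, exactly one of which has PH.
\end{enumerate}
\end{cor}

Part (b) shows that the results of Cui and Wan fail without properness of the factors. By part (a), PH alone places no condition on the subgroups of a countable group. In particular, Theorem~\ref{thm:main} does not address locally uniform exponential growth of $\Out(F_n)$, a problem discussed in \cite[Section~7]{TW25}. It does complete the classification of $3$--manifold groups with PH.

\begin{cor}\label{cor:3mfd}
Let $M$ be a compact connected orientable $3$--manifold. Then $\pi_1(M)$ has PH if and only if it is not commensurable with the integral Heisenberg group.
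\end{cor}

Our proof of properness gives no useful rate. The best one could hope for in general is logarithmic, since some elements have to act parabolically.

\begin{ques}
If $G$ is finitely generated, can the sets $Y_\pm$ in Theorem~\ref{thm:main} be chosen so that $\abs{g}_{Y_+}+\abs{g}_{Y_-}$ is at least a constant multiple of the logarithm of the word length of $g$?
\end{ques}

\subsection*{Idea of proof}
Let $\beta$ be a homogeneous quasimorphism on $G$, thought of as a height. We rescale the edges of a Cayley graph so that an edge at height $h$ costs about $e^h$ times its original length. The group acts on the resulting metric space by similarities, up to a uniform multiplicative error, and the hyperbolic cone over this space gives a hyperbolic Cayley graph $\Gamma_\beta$ with a fixed point at infinity. An element is short in $\Gamma_\beta$ when its height is bounded and it can be reached by a cheap path. Our two spaces are $\Gamma_\beta$ and $\Gamma_{-\beta}$, so we must show that only finitely many elements can be reached cheaply for both signs.

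For this we start with a Cayley graph that is a quasi-tree on which $G$ acts acylindrically. A path from $1$ to $g$ must pass near every vertex of a geodesic from $1$ to $g$, and each such vertex is expensive for one of the two signs. This confines $g$ to a ball in the quasi-tree. The ball is in general infinite, and a path might reach infinitely many of its elements by making excursions to distant regions where travel is cheap. Acylindricity shows that an excursion can only be of use if it contains two deeper excursions that are also of use. The number of excursions therefore doubles at regular intervals of depth, and if $\beta$ has small slope, the doubling outweighs the discount.

Several ingredients are known. Exponential rescaling of a metric goes back to Floyd and is studied systematically in \cite{BHK01}, and the hyperbolic cone is a construction of Gromov developed by Bonk and Schramm \cite{BS00}. When $\beta$ is a homomorphism, actions like the one on $\Gamma_\beta$ are described by the confining subsets of Caprace, Cornulier, Monod and Tessera \cite{CCMT15}; see \cite{ABO19, Bal20} for focal actions of wreath products. Level sets of quasimorphisms are used to build actions on quasi-trees by Manning \cite{Man05}.

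\subsection*{Outline of paper}
Section~\ref{sec:prelim} collects the results we quote. In Section~\ref{sec:cone} we build the graph $\Gamma_\beta$ and reduce Theorem~\ref{thm:main} to a statement about cheap paths. That statement is proved in Section~\ref{sec:cheap}. Section~\ref{sec:construction} contains the proofs of the results stated above.

\section{Preliminaries}\label{sec:prelim}

Hyperbolic spaces are geodesic, actions are by isometries, and products carry the $\ell^1$--metric. An action of $G$ on $X$ is \emph{proper} if $\{g\in G\mid d(x,gx)\leq R\}$ is finite for all $x\in X$ and $R\geq 0$. Edges of graphs have length $1$, and Cayley graphs need not be locally finite.

\subsection{Actions on hyperbolic spaces}

An action on a hyperbolic space is \emph{elliptic}, \emph{horocyclic} or \emph{lineal} if its limit set has $0$, $1$ or $2$ points, respectively. Otherwise the limit set is infinite, and the action is \emph{focal} if it fixes a boundary point and \emph{of general type} if it does not. A horocyclic action has no loxodromic elements and is never cobounded, and a lineal action has no parabolic elements. We refer to \cite[Section~3]{CCMT15} and \cite{ABO19} for these facts.

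We verify hyperbolicity with the following criterion, due to Masur and Schleimer and stated in this form by Bowditch.

\begin{lem}[{\cite[Proposition~3.1]{Bow14}}]\label{lem:guess}
Let $\Gamma$ be a connected graph and let $c\geq 0$. Suppose that each pair of vertices $u,v$ lies in a connected subgraph $\mathcal L(u,v)$, and that
\begin{enumerate}[label=\roman*)]
    \item $\mathcal L(u,v)$ has diameter at most $c$ whenever $d(u,v)\leq 1$, and
    \item $\mathcal L(u,v)$ lies in the $c$--neighbourhood of $\mathcal L(u,w)\cup\mathcal L(w,v)$ for all vertices $u,v,w$.
\end{enumerate}
Then $\Gamma$ is hyperbolic.
\end{lem}

\subsection{Acylindricity and quasimorphisms}

An action of $G$ on $X$ is \emph{acylindrical} if for every $\epsilon\geq 0$ there are $M$ and $N$ such that, whenever $d(x,y)\geq M$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $\epsilon$. A group is \emph{acylindrically hyperbolic} if it has an acylindrical action of general type on a hyperbolic space \cite{Osi16}. For example, the action on the Bass--Serre tree shows that every non-trivial free product other than $\Z/2*\Z/2$ is acylindrically hyperbolic. A \emph{quasi-tree} is a connected graph that is quasi-isometric to a tree.

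\begin{thm}[\cite{Bal17}]\label{thm:bal}
Every acylindrically hyperbolic group $G$ has a generating set $S$ such that $\Cay(G,S)$ is a quasi-tree and the action of $G$ on it is acylindrical and of general type.
\end{thm}

Quasi-trees have the \emph{bottleneck property}; compare \cite[Theorem~4.6]{Man05}. That is, there is an integer $\kappa\geq 0$ such that, if $p$ is a vertex on a geodesic between vertices $x$ and $y$, then every edge path from $x$ to $y$ has a vertex within distance $\kappa$ of $p$.

A function $\beta\colon G\to\R$ is a \emph{quasimorphism} if its \emph{defect} $\sup_{g,h}\abs{\beta(gh)-\beta(g)-\beta(h)}$ is finite. It is \emph{homogeneous} if $\beta(g^n)=n\beta(g)$ for all $g\in G$ and $n\in\Z$, in which case it is constant on conjugacy classes. Every quasimorphism $q$ is at bounded distance from its homogenisation $g\mapsto\lim_{n\to\infty} q(g^n)/n$; see \cite[Section~2.2]{Cal09}.

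\begin{thm}[{\cite[Theorem~1 and Proposition~6]{BF02}}]\label{thm:BF}
Let $G$ act on a connected hyperbolic graph with base vertex $o$, and suppose the action is acylindrical and of general type. Then there is an unbounded quasimorphism $q$ on $G$ with $\abs{q(g)}\leq d(o,go)$ for all $g\in G$.
\end{thm}

The inequality is part of the construction in \cite{BF02}: each quasimorphism produced there is the difference of two counting functions, both of which take values between $0$ and $d(o,go)$.

\subsection{Property PH}

The following results are needed only for the corollaries. A class in $H^2(G;\Z)$ is \emph{bounded} if some bounded cocycle represents it.

\begin{thm}[{\cite[Theorems~1.1 and~1.10, Section~1.2]{TW25}}]\label{thm:TW}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
    \item\label{TW:comm} Property PH is a commensurability invariant.
    \item\label{TW:central} If $1\to\Z\to E\to G\to 1$ is a central extension and $E$ has PH, then the Euler class of the extension is bounded.
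    \item\label{TW:mfd} If $M$ is a compact connected orientable $3$--manifold and no summand in its sphere-disk decomposition supports Nil geometry, then $\pi_1(M)$ has PH.
\end{enumerate}
\end{thm}

\section{Hyperbolic graphs from quasimorphisms}\label{sec:cone}

In this section $G$ is a countable group and $\beta$ is a non-zero homogeneous quasimorphism on $G$ with defect $D$. We fix $t\in G$ with $\tau:=\beta(t)\geq 1$. The goal is to turn $\beta$ into a hyperbolic Cayley graph whose bounded sets are explicit; see Proposition~\ref{prop:cone}.

\begin{defn}[Cost]\label{def:cost}
A \emph{weighted generating set} is a symmetric generating set $S\subset G\setminus\{1\}$ with a function $\abs{\cdot}\colon S\to[1,\infty)$ such that $\abs{s^{-1}}=\abs{s}$ and $\{s\in S\mid \abs{s}\leq R\}$ is finite for every $R$. A \emph{path} is a sequence $\gamma=(g_0,\dots,g_m)$ in $G$ with $s_i:=g_{i-1}^{-1}g_i\in S$ for $1\leq i\leq m$. Its \emph{steps} are the subpaths $(g_{i-1},g_i)$, its \emph{label} is $g_0^{-1}g_m$, and its \emph{$\beta$--cost} is
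\[
\sum_{i=1}^m\abs{s_i}\exp\bigl(\max\{\beta(g_{i-1}),\beta(g_i)\}\bigr).
\]
We write $\rho_\beta(u,v)$ for the infimum of the $\beta$--costs of paths from $u$ to $v$.
\end{defn}

Since $G$ is countable, every symmetric generating set not containing $1$ can be given weights. Fix a weighted generating set and write $\rho=\rho_\beta$. The function $\rho$ is symmetric and satisfies the triangle inequality. Translating a path by $g$ changes the value of $\beta$ at each vertex by $\beta(g)$, up to an error of at most $D$. Hence
\begin{align}\label{eq:similarity}
e^{\beta(g)-D}\rho(u,v)\leq\rho(gu,gv)\leq e^{\beta(g)+D}\rho(u,v).
\end{align}
With the convention $\log 0=-\infty$, define
\[
h(u,v)=\max\{\beta(u),\beta(v),\log\rho(u,v)\},\qquad \Delta(u,v)=2h(u,v)-\beta(u)-\beta(v).
\]
Informally, $h(u,v)$ is the height at which the rays $(ut^n)_{n\geq0}$ and $(vt^n)_{n\geq0}$ merge, and $\Delta(u,v)$ is the length of the route that climbs to this height and descends again. Both functions are symmetric, $\Delta(u,u)=0$, and
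\begin{align}\label{eq:beta-lip}
\Delta(u,v)\geq\abs{\beta(u)-\beta(v)}.
\end{align}

\begin{lem}\label{lem:height}
There is a constant $A\geq0$ such that the following hold for all $g,u,v,w\in G$.
\begin{enumerate}[label=\roman*)]
    \item\label{h:ultra} $h(u,v)\leq\max\{h(u,w),h(w,v)\}+1$.
    \item\label{h:triangle} $\Delta(u,v)\leq\Delta(u,w)+\Delta(w,v)+2$.
    \item\label{h:inv} $\abs{\Delta(gu,gv)-\Delta(u,v)}\leq 4D$.
    \item\label{h:merge} If $n,m\geq 0$ are integers, $p=\beta(u)+n\tau$ and $q=\beta(v)+m\tau$, then
    \[
    \Delta(ut^n,vt^m)\leq 2\max\{h(u,v),p,q\}-p-q+A.
    \]
\end{enumerate}
\end{lem}

\begin{proof}
Item \ref{h:ultra} follows from $\rho(u,v)\leq 2\max\{\rho(u,w),\rho(w,v)\}$. Both $h(u,w)$ and $h(w,v)$ are at least $\beta(w)$, so \ref{h:ultra} gives $h(u,v)\leq h(u,w)+h(w,v)-\beta(w)+1$, which is \ref{h:triangle}. By \eqref{eq:similarity},
\begin{align}\label{eq:h-equiv}
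\abs{h(gu,gv)-h(u,v)-\beta(g)}\leq D,
\end{align}
and \ref{h:inv} follows.

For \ref{h:merge}, we use \eqref{eq:similarity} and homogeneity to get
\[
\rho(1,t^n)\leq\sum_{j=0}^{n-1}\rho(t^j,t^{j+1})\leq e^D\rho(1,t)\sum_{j=0}^{n-1}e^{j\tau}\leq\frac{e^D\rho(1,t)}{e^\tau-1}\,e^{n\tau}.
\]
Thus there is $A_0\geq 0$ with $h(1,t^n)\leq n\tau+A_0$ for all $n\geq0$. By \eqref{eq:h-equiv}, we have $h(u,ut^n)\leq p+A_0+D$ and $h(v,vt^m)\leq q+A_0+D$. Two applications of \ref{h:ultra} now give
\[
h(ut^n,vt^m)\leq\max\{h(u,v),p,q\}+A_0+D+2.
\]
Since $\beta(ut^n)\geq p-D$ and $\beta(vt^m)\geq q-D$, we can take $A=2A_0+4D+4$.
\end{proof}

We next realise $\Delta$, up to quasi-isometry, as a word metric. Let
\[
Y_\beta=\{g\in G\setminus\{1\}\mid \Delta(u,ug)\leq A+\tau\text{ for some }u\in G\},
\]
which is a symmetric set, and let $\Gamma_\beta=\Cay(G,Y_\beta)$. We denote the metric on $\Gamma_\beta$ by $d_\beta$.

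\begin{prop}\label{prop:cone}
The set $Y_\beta$ generates $G$, and the following hold.
\begin{enumerate}[label=(\alph*)]
    \item\label{c:hyp} The graph $\Gamma_\beta$ is hyperbolic.
    \item\label{c:bounded} A subset of $G$ is bounded in $\Gamma_\beta$ if and only if $\abs{\beta}$ and $\rho_\beta(1,\cdot)$ are both bounded on it.
    \item\label{c:fix} The element $t$ is loxodromic, and $\sup_{n\geq 0}d_\beta(t^n,gt^n)<\infty$ for every $g\in G$.
    \item\label{c:type} The action on $\Gamma_\beta$ is focal or lineal. If it is lineal, then every subset of $G$ on which $\abs{\beta}$ is bounded is bounded in $\Gamma_\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
For $u\in G$ and a real number $\ell\geq\beta(u)$, let $u[\ell]=ut^n$, where $n\geq 0$ is the integer with $\ell\leq\beta(u)+n\tau<\ell+\tau$. Lemma~\ref{lem:height}\,\ref{h:merge} gives $\Delta(1,t)\leq A+\tau$, so that $t\in Y_\beta$. It also gives $\Delta(u[\ell],v[\ell])\leq A+\tau$ when $\ell\geq h(u,v)$. Therefore
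\begin{align}\label{eq:adjacent}
d_\beta(u[\ell],v[\ell])\leq 1\qquad\text{for all }\ell\geq h(u,v).
\end{align}
Let $\mathcal L(u,v)$ be the path in $\Gamma_\beta$ that follows $u,ut,ut^2,\dots$ up to $u[h(u,v)]$, crosses to $v[h(u,v)]$, and follows $\dots,vt^2,vt,v$ down to $v$. Its vertices are the elements $x[\ell]$ with $x\in\{u,v\}$ and $\beta(x)\leq\ell\leq h(u,v)$. The existence of these paths shows that $Y_\beta$ generates $G$. As $\tau\geq1$, the length of $\mathcal L(u,v)$ is at most $\Delta(u,v)+3$. In the other direction, adjacent vertices $u,v$ satisfy $\Delta(u,v)\leq A+\tau+4D$ by Lemma~\ref{lem:height}\,\ref{h:inv}. With $C=A+\tau+4D+2$, Lemma~\ref{lem:height}\,\ref{h:triangle} yields
\begin{align}\label{eq:qi}
\Delta(u,v)/C\leq d_\beta(u,v)\leq\Delta(u,v)+3\qquad\text{for all }u,v\in G.
\end{align}

\ref{c:hyp} We apply Lemma~\ref{lem:guess}. If $d_\beta(u,v)\leq1$, then $\mathcal L(u,v)$ has length at most $C+3$. For the second condition, let $u,v,w\in G$ and consider a vertex of $\mathcal L(u,v)$. By symmetry we may assume that it is $u[\ell]$ with $\beta(u)\leq\ell\leq h(u,v)$. Put
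\[
\ell'=\min\bigl\{\ell,\ \max\{h(u,w),h(w,v)\}\bigr\}.
\]
Then $\ell'\geq\beta(u)$, and $\ell-\ell'\leq1\leq\tau$ by Lemma~\ref{lem:height}\,\ref{h:ultra}. Hence $d_\beta(u[\ell],u[\ell'])\leq 1$. If $\ell'\leq h(u,w)$, then $u[\ell']$ lies on $\mathcal L(u,w)$. Otherwise $\beta(w)\leq h(u,w)<\ell'\leq h(w,v)$. In that case $w[\ell']$ lies on $\mathcal L(w,v)$, and it is within distance $1$ of $u[\ell']$ by \eqref{eq:adjacent}. In both cases $u[\ell]$ is within distance $2$ of $\mathcal L(u,w)\cup\mathcal L(w,v)$.

\ref{c:bounded} We have $\Delta(1,g)=2h(1,g)-\beta(g)$, and so
\[
\max\{\abs{\beta(g)},\log\rho(1,g)\}\leq\Delta(1,g)\leq 3\max\{\abs{\beta(g)},\log\rho(1,g)\}.
\]
The statement now follows from \eqref{eq:qi}.

\ref{c:fix} By \eqref{eq:beta-lip} and \eqref{eq:qi}, we have $d_\beta(1,t^n)\geq\abs{n}\tau/C$, so $t$ is loxodromic. Lemma~\ref{lem:height}\,\ref{h:merge} gives $\Delta(t^n,gt^n)\leq\abs{\beta(g)}+A$ whenever $n\tau\geq h(1,g)$, and \eqref{eq:qi} applies again.

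\ref{c:type} By \ref{c:fix}, the group fixes the attracting point of the loxodromic element $t$, so the action is focal or lineal. Suppose it is lineal. Then the translates $g\langle t\rangle$ are quasi-geodesics with the same constants and the same pair of endpoints. Hence there is $K$ such that every $g\in G$ is within distance $K$ of some power $t^k$. By \eqref{eq:beta-lip} and \eqref{eq:qi}, we have $\abs{\beta(g)-k\tau}\leq CK$. A bound on $\abs{\beta(g)}$ therefore gives a bound on $\abs{k}$, and hence on $d_\beta(1,g)$.
\end{proof}

The construction can also be carried out for $-\beta$, with $t^{-1}$ in place of $t$. This gives the following criterion.

\begin{cor}\label{cor:criterion}
Suppose that
\begin{enumerate}[label=(\arabic*)]
    \item\label{crit:finite} for every $R$, only finitely many $g\in G$ satisfy $\max\{\abs{\beta(g)},\rho_\beta(1,g),\rho_{-\beta}(1,g)\}\leq R$, and
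    \item\label{crit:noncomm} some $s\in G$ commutes with no non-trivial power of $t$.
\end{enumerate}
Then the diagonal action of $G$ on $\Gamma_\beta\times\Gamma_{-\beta}$ is proper, and the action on each factor is focal.
\end{cor}

\begin{proof}
Properness follows from \ref{crit:finite} and Proposition~\ref{prop:cone}\,\ref{c:bounded}. The set $\{t^{-n}st^n\mid n\geq0\}$ is infinite by \ref{crit:noncomm}, and it is bounded in $\Gamma_\beta$ by Proposition~\ref{prop:cone}\,\ref{c:fix}. By properness, it is unbounded in $\Gamma_{-\beta}$. Since $\beta$ is constant on this set, Proposition~\ref{prop:cone}\,\ref{c:type} shows that the action on $\Gamma_{-\beta}$ is focal. Exchanging $(\beta,t)$ and $(-\beta,t^{-1})$ proves the same for $\Gamma_\beta$.
\end{proof}

\section{Cheap paths in quasi-trees}\label{sec:cheap}

We now verify the first hypothesis of Corollary~\ref{cor:criterion} for acylindrically hyperbolic groups. Throughout this section, $S$ is a weighted generating set of $G$ such that $T=\Cay(G,S)$ is a quasi-tree on which $G$ acts acylindrically. The metric $d$ on $T$ gives every edge length $1$; the weights enter only through the cost. Paths in the sense of Definition~\ref{def:cost} are edge paths in $T$. We write $\ball(r)=\{g\in G\mid d(1,g)\leq r\}$.

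Let $\kappa$ be a bottleneck constant for $T$ and put $\theta=6\kappa+1$. By acylindricity, there is an integer $M\geq1$ such that, whenever $d(x,y)\geq M$, only finitely many elements of $G$ move both $x$ and $y$ by at most $2\theta$. Let $\beta$ be a homogeneous quasimorphism satisfying
\begin{align}\label{eq:slope}
\abs{\beta(u)-\beta(v)}\leq\frac{d(u,v)}{2M}\qquad\text{for all }u,v\in G.
\end{align}

The first lemma is the only place in this section where both signs are used.

\begin{lem}\label{lem:two-signs}
Suppose that $1$ is joined to $g$ by a path of $\beta$--cost at most $R$, and also by a path of $(-\beta)$--cost at most $R$. Then $d(1,g)\leq 2(2\kappa+1)(Re^\kappa+1)$.
\end{lem}

\begin{proof}
Let $\alpha$ be a geodesic from $1$ to $g$, and let $\gamma$ be a path from $1$ to $g$ of $\beta$--cost at most $R$. A step that ends at a vertex $x$ with $\beta(x)\geq-\kappa$ costs at least $e^{-\kappa}$, so $\gamma$ has at most $Re^\kappa+1$ such vertices. By the bottleneck property and \eqref{eq:slope}, every vertex $p$ of $\alpha$ with $\beta(p)\geq0$ is within distance $\kappa$ of one of them. A ball of radius $\kappa$ contains at most $2\kappa+1$ vertices of $\alpha$. Hence $\alpha$ has at most $(2\kappa+1)(Re^\kappa+1)$ vertices with $\beta\geq0$. The same argument for $-\beta$ bounds the number of vertices with $\beta\leq 0$.
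\end{proof}

It remains to study cheap paths whose endpoints lie in a fixed ball of $T$. We do so by cutting them into excursions.

\begin{defn}[Excursion]
Let $r\geq0$ be an integer. An \emph{$r$--excursion} of a path $(g_0,\dots,g_m)$ is a subpath $(g_i,\dots,g_j)$ with $j\geq i+2$ such that $d(1,g_i)=d(1,g_j)=r$ and $d(1,g_l)>r$ for all $i<l<j$.
\end{defn}

We distinguish subpaths, and in particular steps, by their index intervals. Distinct $r$--excursions have no step in common. Any subpath with both endpoints in $\ball(r)$ is a concatenation of $r$--excursions and of steps with both endpoints in $\ball(r)$.

\begin{lem}\label{lem:endpoints}
The endpoints $x$ and $x'$ of an $r$--excursion satisfy $d(x,x')\leq\theta$.
\end{lem}

\begin{proof}
Choose a vertex $p$ on a geodesic from $x$ to $x'$ at distance at least $(d(x,x')-1)/2$ from both ends. The excursion passes within distance $\kappa$ of $p$, so $d(1,p)\geq r-\kappa$. A concatenation of geodesics from $x$ to $1$ and from $1$ to $x'$ also has a vertex $q$ with $d(p,q)\leq\kappa$. Then $d(1,q)\geq r-2\kappa$, so $q$ is within distance $2\kappa$ of $x$ or $x'$. Thus $(d(x,x')-1)/2\leq3\kappa$.
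\end{proof}

For $a,b\in G$, define
\[
P(a,b)=\{z\in G\mid d(1,z)\leq\theta\text{ and }d(a,zb)\leq\theta\}.
\]

\begin{lem}\label{lem:P-finite}
If $d(1,b)\geq M$, then $P(a,b)$ is finite.
\end{lem}

\begin{proof}
If $z_0,z\in P(a,b)$, then $d(z_0,z)\leq2\theta$ and $d(z_0b,zb)\leq2\theta$. Hence $z_0^{-1}z$ moves both $1$ and $b$ by at most $2\theta$. By the choice of $M$, there are only finitely many such elements.
\end{proof}

The next lemma is the main step in the proof of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:doubling}
Let $L,R\geq1$ be integers. Only finitely many elements of $\ball(L)$ are joined to $1$ by a path of $\beta$--cost at most $R$.
\end{lem}

\begin{proof}
Put $r_k=L+kM$ for $k\geq0$. Since $e^{1/2}<2$, we can fix an integer $K\geq1$ such that
\begin{align}\label{eq:K}
W:=Re^{r_K/(2M)}=Re^{L/(2M)}e^{K/2}<2^K.
\end{align}
The set $S_W=\{s\in S\mid\abs{s}\leq W\}$ is finite and symmetric. Given a finite symmetric set $\Phi\subset G$, let $\Phi^*$ be the set of products of at most $W$ elements of $S_W\cup\Phi$, including the empty product. We define sets $\Phi_K,\dots,\Phi_0$ by downward induction. Set $\Phi_K=\emptyset$ and
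\[
\Phi_k=\Phi_{k+1}^*\cup\bigcup_{\substack{a,b\in\Phi_{k+1}^*\\ d(1,b)\geq M}}\bigl(P(a,b)\cup P(a,b)^{-1}\bigr)\qquad\text{for }0\leq k<K.
\]
These sets are symmetric, and they are finite by Lemma~\ref{lem:P-finite}.

Let $\gamma$ be a path from $1$ to an element $g\in\ball(L)$ with $\beta$--cost at most $R$. We will show that $g\in\Phi_0^*$. This proves the lemma, since $\Phi_0^*$ does not depend on $\gamma$.

Call a step of $\gamma$ \emph{shallow} if at least one of its endpoints lies in $\ball(r_K)$. By \eqref{eq:slope}, a shallow step with label $s$ costs at least $\abs{s}e^{-r_K/(2M)}$. Hence the weights of the shallow steps sum to at most $W$. In particular, there are at most $W$ shallow steps, and their labels lie in $S_W$.

For $0\leq k\leq K$, call an $r_k$--excursion of $\gamma$ \emph{large} if its label is not in $\Phi_k$. We have the following fact.
\begin{enumerate}[label=($*$)]
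    \item\label{star} If a subpath of $\gamma$ has both endpoints in $\ball(r_k)$ and contains no large $r_k$--excursion, then its label lies in $\Phi_k^*$.
\end{enumerate}
Indeed, such a subpath is a concatenation of shallow steps and of $r_k$--excursions with labels in $\Phi_k$. Each of these pieces begins with a shallow step, so there are at most $W$ of them.

\begin{claim}\label{claim:two}
For $0\leq k<K$, every large $r_k$--excursion contains at least two large $r_{k+1}$--excursions.
\end{claim}

\noindent\textit{Proof of Claim.}
Let $\eta$ be an $r_k$--excursion from $x$ to $x'$ that contains at most one large $r_{k+1}$--excursion. We show that its label $z=x^{-1}x'$ lies in $\Phi_k$. If $\eta$ contains no large $r_{k+1}$--excursion, then $z\in\Phi_{k+1}^*\subset\Phi_k$ by \ref{star}.

Suppose that $\eta$ contains exactly one, running from $y$ to $y'$. Applying \ref{star} to the parts of $\eta$ before $y$ and after $y'$ shows that $a=x^{-1}y$ and $b=(x')^{-1}y'$ both lie in the symmetric set $\Phi_{k+1}^*$. We have
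\[
d(1,b)=d(x',y')\geq r_{k+1}-r_k=M.
\]
By Lemma~\ref{lem:endpoints},
\[
d(1,z)=d(x,x')\leq\theta\qquad\text{and}\qquad d(a,zb)=d(x^{-1}y,x^{-1}y')=d(y,y')\leq\theta.
\]
Therefore $z\in P(a,b)\subset\Phi_k$.
\hfill$\blacksquare$

\medskip

Suppose that $\gamma$ has a large $r_0$--excursion. By Claim~\ref{claim:two} and induction, it has at least $2^k$ large $r_k$--excursions for each $0\leq k\leq K$. Every $r_K$--excursion begins with a shallow step, so $2^K\leq W$, which contradicts \eqref{eq:K}. Hence $\gamma$ has no large $r_0$--excursion, and $g\in\Phi_0^*$ by \ref{star}.
\end{proof}

\section{Construction of the actions}\label{sec:construction}

\subsection{Proofs of the main theorems}

For both theorems, we choose a weighted generating set and a quasimorphism to which Corollary~\ref{cor:criterion} applies, and then take $Y_\pm=Y_{\pm\beta}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
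Let $S$ be given by Theorem~\ref{thm:bal}. We may assume that $S$ is symmetric and does not contain $1$, and we equip it with weights. Let $T$, $d$ and $M$ be as in Section~\ref{sec:cheap}.

Apply Theorem~\ref{thm:BF} to $T$. The homogenisation $\beta_0$ of the resulting quasimorphism is non-zero and satisfies $\abs{\beta_0(g)}\leq d(1,g)$ for all $g\in G$. If $D_0$ is its defect, then for distinct $u,v\in G$,
\[
\abs{\beta_0(u)-\beta_0(v)}\leq\abs{\beta_0(u^{-1}v)}+D_0\leq(1+D_0)\,d(u,v).
\]
Hence $\beta=\beta_0/(2M(1+D_0))$ satisfies \eqref{eq:slope}.

Let $R\geq 1$ be an integer, and suppose that $\rho_\beta(1,g)\leq R$ and $\rho_{-\beta}(1,g)\leq R$. For each sign, there is a path from $1$ to $g$ of cost at most $R+1$. By Lemma~\ref{lem:two-signs}, $g$ lies in a ball $\ball(L)$ whose radius does not depend on $g$. By Lemma~\ref{lem:doubling}, there are only finitely many possibilities for $g$. This is hypothesis \ref{crit:finite} of Corollary~\ref{cor:criterion}.

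Choose $t\in G$ with $\beta(t)\geq1$. By \eqref{eq:slope}, $t$ is loxodromic on $T$. The action on $T$ is of general type, so some $s\in G$ does not fix the attracting point of $t$. Such an element commutes with no non-trivial power of $t$, which is hypothesis \ref{crit:noncomm}. The theorem follows from Corollary~\ref{cor:criterion} and Proposition~\ref{prop:cone}\,\ref{c:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wreath}]
Write $G=\bigl(\bigoplus_{i\in\Z}H_i\bigr)\rtimes\langle t\rangle$, where $H_0=H$ and $H_i=t^iHt^{-i}$. Every element has the form $ft^n$ for a finitely supported function $f\colon\Z\to H$. Let $\beta(ft^n)=n$ and $S=(H\setminus\{1\})\cup\{t^{\pm1}\}$, with any weights as in Definition~\ref{def:cost}. For $x\in H$, let $\lVert x\rVert$ be the least total weight of a word in $H\setminus\{1\}$ that represents $x$. Then $\lVert x\rVert\geq1$ for $x\neq1$, and each set $\{x\in H\mid \lVert x\rVert\leq R\}$ is finite.

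Along a path, the coordinate $f(i)$ changes only during steps that have a label $s\in H$ and start at height $i$. Such a step multiplies $f(i)$ on the right by $s$, and its $(\pm\beta)$--cost is $\abs{s}e^{\pm i}$. Therefore
\[
\rho_{\pm\beta}(1,ft^n)\geq\sum_{i\in\Z}e^{\pm i}\lVert f(i)\rVert.
\]
If both quantities are at most $R$, then $e^{\abs{i}}\lVert f(i)\rVert\leq R$ for every $i$, which leaves finitely many possibilities for $f$. Since $n=\beta(ft^n)$, hypothesis \ref{crit:finite} of Corollary~\ref{cor:criterion} holds. Any non-trivial element of $H$ satisfies hypothesis \ref{crit:noncomm}.
\end{proof}

\subsection{Consequences for property PH}

A class in $H^2(Q;\Z)$ is \emph{weakly bounded} if it is represented by a cocycle $\omega$ such that $\omega(\cdot,h)$ is bounded for each fixed $h\in Q$. Frigerio and Sisto constructed a finitely generated group with a class that is weakly bounded but not bounded \cite{FS23}, and Ascari and Milizia constructed a finitely presented one \cite{AM24}. We use the latter for part (d) below.

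\begin{proof}[Proof of Corollary~\ref{cor:answers}]
(a) The free group of countably infinite rank is acylindrically hyperbolic, and so is $H*F_2$ for every countable group $H$. Theorem~\ref{thm:main} applies to both.

(b) The first statement is a case of Theorem~\ref{thm:main}. For the second, let $H$ be a free Burnside group of rank $2$ and odd exponent at least $665$. It is non-amenable by \cite{Adi82}, so the finitely generated group $H\wr\Z$ is non-amenable. The commutator subgroup of $H\wr\Z$ is torsion, so $H\wr\Z$ contains no copy of $F_2$. Now apply Theorem~\ref{thm:wreath}.

(c) Let $H$ be the integral Heisenberg group and let $z$ generate its centre. The word length of $z^n$ in $H$ is comparable to $\sqrt{n}$. As $H$ is a retract of $H*\Z$, the same holds in $H*\Z$, which has PH by Theorem~\ref{thm:main}.

(d) Let $Q$ be a finitely presented group with a class $\alpha\in H^2(Q;\Z)$ that is weakly bounded but not bounded. Let $G=Q*\Z$, and let $\alpha'$ be the pullback of $\alpha$ under the retraction $G\to Q$. The class $\alpha'$ is weakly bounded. It is not bounded, because its restriction to $Q$ is $\alpha$. Let $E$ be the central extension of $G$ by $\Z$ with Euler class $\alpha'$. Both $E$ and $\Z\times G$ are finitely presented. By Theorem~\ref{thm:TW}\,\ref{TW:central}, $E$ does not have PH. On the other hand, $\Z\times G$ has PH, as we can add a line to the two factors that Theorem~\ref{thm:main} provides for $G$.

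We recall the standard argument that these groups are quasi-isometric. Choose a normalised representative $\omega$ of $\alpha'$ with $\omega(\cdot,h)$ bounded for each $h$. Identify $E$ with the set $\Z\times G$, with multiplication $(m,g)(n,h)=(m+n+\omega(g,h),gh)$. For $s$ in a finite generating set of $G$, right multiplication by $(0,s)$ in $E$ and in the direct product differ by a uniformly bounded change of the first coordinate. Right multiplication by a generator of $\Z$ is the same in both groups. Hence the identity map is bi-Lipschitz.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:3mfd}]
The Heisenberg group is a central extension of $\Z^2$ by $\Z$ whose Euler class is non-zero over $\R$. This class is not bounded, since $\Z^2$ is amenable. By Theorem~\ref{thm:TW}\,\ref{TW:comm} and \ref{TW:central}, no group commensurable with the Heisenberg group has PH.

For the converse, note that finitely generated virtually abelian groups have PH by Theorem~\ref{thm:TW}\,\ref{TW:comm}. If $\pi_1(M)$ is a non-trivial free product, then it is infinite dihedral or acylindrically hyperbolic, so it has PH by this observation or by Theorem~\ref{thm:main}. Otherwise, $\pi_1(M)$ is the fundamental group of a single summand of $M$. If that summand does not support Nil geometry, we apply Theorem~\ref{thm:TW}\,\ref{TW:mfd} to it. If it does, then $\pi_1(M)$ is a discrete group of isometries of Nil, and so it is either virtually abelian or commensurable with the Heisenberg group.
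\end{proof}

\subsection{The need for focal factors}

Finally, we show that the focal actions in Theorem~\ref{thm:main} cannot always be replaced by actions that are lineal or of general type. The proof is a standard argument with chains of commuting elements.

\begin{prop}\label{prop:focal-needed}
Let $n\geq4$. Suppose that $\Out(F_n)$ acts coboundedly on hyperbolic spaces $X_1,\dots,X_m$ and that the diagonal action on their product is proper. Then the action on some $X_i$ is focal.
\end{prop}

\begin{proof}
Fix a basis $x_1,\dots,x_n$ of $F_n$. For $i\neq j$, consider the classes of the Nielsen automorphisms $r_{ij}\colon x_i\mapsto x_ix_j$ and $l_{ij}\colon x_i\mapsto x_jx_i$, and let $\varepsilon_i$ be the class of the automorphism that inverts $x_i$. The Nielsen classes have infinite order and are all conjugate. They generate the subgroup $\SOut(F_n)$ of index $2$ consisting of the classes of determinant $1$. The element $r_{ij}$ commutes with $l_{ij}$, with $r_{kj}$, and with $r_{kl}$ when $\{i,j\}\cap\{k,l\}=\emptyset$. As $n\geq4$, any two Nielsen classes are therefore joined by a chain of Nielsen classes in which consecutive terms commute.

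By properness, $r_{12}$ is parabolic or loxodromic on some factor $X$, and then all Nielsen classes have the same type on $X$. Commuting parabolic isometries have the same fixed point in $\partial X$, and commuting loxodromic isometries have the same pair of fixed points. Hence all Nielsen classes have the same fixed set $\Lambda\subset\partial X$, and $\SOut(F_n)$ fixes $\Lambda$ pointwise. Since $\varepsilon_1$ commutes with $r_{23}$, the set $\Lambda$ is invariant under $\Out(F_n)$.

The element $\varepsilon_2\varepsilon_3\in\SOut(F_n)$ conjugates $r_{12}$ to its inverse. If $r_{12}$ were loxodromic, this element would exchange the two points of $\Lambda$, which is impossible. So $r_{12}$ is parabolic and $\Lambda$ is a single point. The action on $X$ is thus cobounded, fixes a boundary point and has a parabolic element. It follows that it is focal.
\end{proof}

\end{document}
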